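\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ml}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Wave equations with randomly oscillating speeds]{Sharp $L^2$ estimates and ballistic spreading for wave equations with randomly oscillating speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
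We determine the large-time size and shape of solutions of $u_{tt}=[a(t)]^2\Delta u$ when the speed consists of independent pulses separated by random waiting times. The dimension is arbitrary and the randomness need not be weak. The Fourier multiplier concentrates on one random peak of width $1/t$. For nondegenerate initial velocities in $L^2\cap L^1$, the $L^2$ norm of the solution is therefore of exact order $t^{-1/2}M_t$ in probability, where $M_t=\ee^{\gamma_*t+o(t)}$ is the height of the peak. The solution is asymptotic to a spherical wave with a smooth random envelope in the variable $|x|/t$. It neither localizes nor diffuses, but fills a ball whose radius grows linearly in time. The speed of the front is given by an explicit formula in terms of the Lyapunov exponent and lies strictly between zero and the mean of $a$.
\end{abstract}

\maketitle

\section{Introduction}
This paper describes, for large times, the size and the shape of the solution of
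\begin{align}\label{eq:main}
\begin{cases}
u_{tt}-[a(t)]^2\Delta u=0,&x\in\mb R^n,\ t>0,\\
u(0,x)=0,\ \ u_t(0,x)=u_1(x),&x\in\mb R^n,
\end{cases}
\end{align}
when the speed $a$ keeps oscillating at random. Here $n\geqslant1$ and $u_1$ is real-valued. We have $\widehat u(t,\xi)=K(t,|\xi|)\widehat u_1(\xi)$, where
\begin{align*}
K_{tt}+[a(t)]^2r^2K=0,\qquad K(0,r)=0,\qquad K_t(0,r)=1.
\end{align*}

For a constant speed, the exact order of $\|u(t,\cdot)\|_{L^2}$ is known; see \cite{Ikehata}. Aslan and Chen \cite{AC} recently found it for a broad class of variable speeds, and their work is our starting point. Their hypotheses force the oscillations of $a$ to slow down relative to the optical distance $\Lambda(t):=\int_0^ta(s)\dd s$. The theory of energy and dispersive estimates \cite{RS,Hirosawa,GG} also requires oscillations that slow down or stabilize. Among persistent oscillations, the periodic ones are well understood: Floquet theory gives exponential growth in intervals of instability \cite{CS,RY}.

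For random speeds, each fixed frequency grows at the rate of a Lyapunov exponent \cite{Furstenberg}. The statistics of a single mode were studied in \cite{Carminati}, and the growth was observed experimentally in \cite{Apffel}. Wave packets were analyzed in scaling limits of weak or rapid fluctuations in \cite{BS,Garnier}. Simulations in \cite{Sharabi} show a packet that comes to a stop while it grows, which was compared with Anderson localization, and diffusive spreading was reported in \cite{Kim}. These works leave open the limit $t\to+\infty$ for a fixed medium and fixed data. That limit is governed by the random frequencies at which $|K(t,\cdot)|$ is largest, and results at a fixed frequency do not describe them. We are not aware of an earlier sharp $L^2$ estimate or asymptotic profile in this setting.

Our rate is expressed through the complex amplitude and its supremum,
\begin{align*}
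E(t,r):=[a(t)]^{-\frac12}K_t(t,r)-\ii[a(t)]^{\frac12}rK(t,r),\qquad M_t:=\sup_{r\geqslant0}|E(t,r)|.
\end{align*}
Thus $M_t$ is the norm on $L^2$ of the map $u_1\mapsto(a^{-1/2}u_t,a^{1/2}\nabla u)$.

The speed is built from consecutive \emph{cells}. The $k$th cell consists of a \emph{waiting interval} of length $\tau_k$, on which $a=1$, followed by an interval of length one, on which $a$ is a translate of a \emph{pulse} $b_k$.

\begin{assumption}\label{A1}
The pulses $b_k$ are independent, identically distributed Lipschitz functions on $[0,1]$. For some deterministic $c,C>0$,
\begin{align*}
b_k(0)=b_k(1)=1,\qquad b_k\geqslant c,\qquad|b_k'|\leqslant C,\qquad\mb P(b_k\not\equiv1)>0.
\end{align*}
\end{assumption}

\begin{assumption}\label{A2}
The waiting times $\tau_k$ are independent of each other and of the pulses. They have a common density $f\in\ml C^1(0,+\infty)$ such that
\begin{align*}
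0<f(\tau)\leqslant C\ee^{-c\tau}\quad\mbox{and}\quad\tau|f'(\tau)|\leqslant C(1+\tau)f(\tau).
\end{align*}
\end{assumption}

For example, one may repeat a single smooth pulse, of any size, after exponential waiting times. Both assumptions are in force throughout the paper. Theorem~\ref{thm:peak} shows that $|E(t,\cdot)|$ has a single dominant peak, of width $1/t$. Theorem~\ref{thm:sharp} gives
\begin{align*}
\|u(t,\cdot)\|_{L^2}\approx t^{-\frac12}M_t
\end{align*}
in probability. Theorem~\ref{thm:profile} gives the asymptotic profile and the speed of its front.

\medskip\paragraph{Notation.} The letters $c,C$ stand for positive deterministic constants that do not depend on $t$. The $k$th cell ends at time $t_k$. We put $\mu:=1+\mb E\tau_1$ and let $\bar a$ be the almost sure limit of $\Lambda(t)/t$. The Fourier transform is unitary, $R(\theta)$ is the rotation by $\theta$, $e(\theta):=(\cos\theta,\sin\theta)$, $e_1:=(1,0)$, and $p_y(r):=y/(\pi(r^2+y^2))$. For an entire function $F$ we write $F^\#(z):=\overline{F(\bar z)}$.

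\section{Main results}

Write $E=|E|\ee^{-\ii\theta}$, with $\theta(t,r)$ continuous and $\theta(0,r)=0$. For each real $r$, the Lyapunov exponent and the rotation number
\begin{align}\label{eq:limits}
\gamma(r):=\lim_{t\to+\infty}\frac{\ln|E(t,r)|}{t},\qquad\alpha(r):=\lim_{t\to+\infty}\frac{\theta(t,r)}{t}
\end{align}
exist almost surely and are deterministic. By Lemmas~\ref{lem:lyap} and~\ref{lem:average}, $\gamma$ is continuous, vanishes at zero and at infinity, and has a positive maximum $\gamma_*$, while $\alpha\in\ml C^1(0,+\infty)$ and $\alpha'>0$. Hence
\begin{align*}
\Sigma_*:=\{r>0:\gamma(r)=\gamma_*\}\quad\mbox{and}\quad\Sigma:=\{r>0:\gamma(r)\geqslant\gamma_*/2\}
\end{align*}
are compact. Let $r_t$ be the smallest maximizer of $|E(t,\cdot)|$ on $\Sigma$.

\subsection{Sharp $L^2$ estimates}

\begin{theorem}[Selection of one wave number]\label{thm:peak}
Almost surely, $t^{-1}\ln M_t\to\gamma_*$, $\dist(r_t,\Sigma_*)\to0$, and $|E(t,r_t)|=M_t$ for large $t$. Put $c_0:=10^{-4}$. For every $\varepsilon>0$ there is $A>0$ such that, for each sufficiently large $t$, with probability at least $1-\varepsilon$,
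\begin{align}\label{eq:peak}
|E(t,r)|\leqslant AM_t\exp\bigl(-\bigl(t\min\{|r-r_t|,1\}\bigr)^{c_0}\bigr)\quad\mbox{for all }r\geqslant0.
\end{align}
\end{theorem}

The role played in \cite{AC} by the mean of $u_1$ is played here by
\begin{align*}
\ml P(u_1):=\min_{r\in\Sigma_*}\|\widehat u_1(r\,\cdot)\|_{L^2(\mb S^{n-1})}.
\end{align*}

\begin{theorem}[Sharp estimate]\label{thm:sharp}
Let $u_1\in L^2\cap L^1$. For every $\varepsilon>0$ there is $A>0$ such that, for each sufficiently large $t$, with probability at least $1-\varepsilon$,
\begin{align*}
A^{-1}t^{-\frac12}M_t\,\ml P(u_1)\leqslant\|u(t,\cdot)\|_{L^2}\leqslant At^{-\frac12}M_t\|u_1\|_{L^2\cap L^1}.
\end{align*}
\end{theorem}

\subsection{The asymptotic profile}
We rescale the peak and take a Fourier transform:
\begin{align*}
F_t(\zeta):=\frac{E(t,r_t+\zeta/t)}{M_t},\qquad G_t:=\frac{\ii}{2}(F_t-F_t^\#),\qquad\Psi_t(s):=\int_{-\sqrt t}^{\sqrt t}G_t(\zeta)\ee^{\ii s\zeta}\dd\zeta.
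\end{align*}
The envelope $\Psi_t$ depends neither on $u_1$ nor on $n$. Define
\begin{align*}
U(t,x):=\sqrt{\frac{2r_t^{n-3}}{\pi a(t)}}\,\frac{M_t}{t|x|^{\frac{n-1}{2}}}\re\left[\ee^{\ii r_t|x|-\ii\pi\frac{n-1}{4}}\,\widehat u_1\Bigl(r_t\frac{x}{|x|}\Bigr)\Psi_t\Bigl(\frac{|x|}{t}\Bigr)\right].
\end{align*}

\begin{theorem}[Profile and front speed]\label{thm:profile}
For $u_1\in L^2\cap L^1$,
\begin{align}\label{eq:profile}
t^{\frac12}M_t^{-1}\|u(t,\cdot)-U(t,\cdot)\|_{L^2}\to0\quad\mbox{in probability}.
\end{align}
Every sequence of times tending to infinity has a subsequence along which $(r_t,\Psi_t)$ converges in law in $\mb R\times H^k(\mb R)$ for all $k$. Every limit $(r_*,\Psi)$ satisfies, almost surely, $r_*\in\Sigma_*$ and $\Psi\in\ml C_c^\infty(\mb R)\setminus\{0\}$. The convex hull of the support of $\Psi$ is exactly $[-\alpha'(r_*),\alpha'(r_*)]$, and
\begin{align}\label{eq:speed}
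0<\alpha'(r_*)=\bar a-\frac1\pi\int_{\mb R}\frac{\gamma_*-\gamma(r)}{(r-r_*)^2}\dd r<\bar a.
\end{align}
\end{theorem}

\begin{corollary}[Ballistic spreading]\label{cor:ballistic}
Let $u_1\in L^2\cap L^1$ and $\ml P(u_1)>0$. Let $\pi_t$ be the distribution of $|x|/t$ under the probability density $|u(t,x)|^2/\|u(t,\cdot)\|_{L^2}^2$, and put $v_t:=\alpha'(r_t)$. For every $\varepsilon>0$ there is $\eta>0$ such that, for each sufficiently large $t$, with probability at least $1-\varepsilon$,
\begin{align*}
\pi_t\bigl([v_t,+\infty)\bigr)\leqslant\varepsilon,\qquad\pi_t\bigl([v_t-\varepsilon,v_t]\bigr)\geqslant\eta,\qquad\sup_{s\geqslant0}\pi_t\bigl([s,s+\eta]\bigr)\leqslant\varepsilon.
\end{align*}
In particular, a ball or a shell of width $o(t)$ carries a vanishing fraction of the $L^2$ mass.
\end{corollary}

\begin{remark}
The rate $M_t$ is random, and only its exponential order is identified with a deterministic quantity. We do not prove that the limit law of $\Psi_t$ is unique. The exponent $c_0$ has not been optimized.
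\end{remark}

\subsection{The mechanism}
The zeros of $K(t,\cdot)$ are the Dirichlet eigenvalues of a random string of length $t$, and $\ln|K(t,\cdot)|$ is their logarithmic potential. Heuristically, these zeros are nearly independent, so that the potential resembles a Brownian motion in the variable $tr$. Its exponential should then live near one point, as in Golosov's localization theorem \cite{Golosov}. This differs from the logarithmically correlated landscapes of random matrix theory; see \cite{AZ}.

The difficulty is that every zero acts on all frequencies, and that the maximum selects an atypical frequency. We dilate groups of waiting times by tiny random factors. This barely changes the law of $a$, as in the method of \cite{Chatterjee}, but it moves individual zeros independently. The binary digits of the dilations are then used to rule out a competing peak, one scale after another, down to the scale $1/t$. This step uses a relative form of the chain argument for the Littlewood--Offord problem \cite{Erdos}. Bernoulli variables were extracted for a related purpose in \cite{AGKW}.

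\section{The Fourier multiplier}

\subsection{Complex frequencies}
If $v''+a^2z^2v=0$ with $z\in\mb C$, the micro-energy $W:=(a^{-1/2}v',a^{1/2}zv)$ solves
\begin{align}\label{eq:system}
W'=zaJW-\frac{a'}{2a}\begin{pmatrix}1&0\\0&-1\end{pmatrix}W,\qquad J:=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{align}
The transfer matrices of \eqref{eq:system} have determinant one. That of the $k$th waiting interval is $R(z\tau_k)$. We denote by $P_k(z)$ that of the $k$th pulse, and by $T_N(z)$ that of the first $N$ cells. For real $z=r$ and $W=|W|e(\theta)$,
\begin{align}\label{eq:pruefer}
(\ln|W|)'=-\frac{a'}{2a}\cos2\theta,\qquad\theta'=ra+\frac{a'}{2a}\sin2\theta,\qquad\bigl(|W|^2\partial_r\theta\bigr)'=a|W|^2.
\end{align}
For complex $z$, the flux $\Phi(W):=\im(\overline{W_1}W_2)$ satisfies
\begin{align}\label{eq:flux}
\Phi(W)'=a|W|^2\im z.
\end{align}
We have $E=W_1-\ii W_2$ for the solution with $W(0)=e_1$. Thus $E(t,\cdot)$ is entire, and $\partial_r\theta\geqslant0$.

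\begin{lemma}\label{lem:HB}
For $\im z\geqslant0$ and $0\leqslant s\leqslant t$, we have $|E^\#|\leqslant|E|$, $|W|\leqslant|E|\leqslant\sqrt2|W|$, and
\begin{align}\label{eq:logE}
\bigl|\log E(t,z)-\log E(s,z)+\ii z\bigl(\Lambda(t)-\Lambda(s)\bigr)\bigr|\leqslant C(t-s).
\end{align}
Moreover, $|E(t,r+\ii y)|$ is nondecreasing in $y\geqslant0$, and
\begin{align}\label{eq:poisson}
\ln|E(t,r+\ii y)|=\Lambda(t)y+\bigl(p_y*\ln|E(t,\cdot)|\bigr)(r).
\end{align}
\end{lemma}

\begin{proof}
We have $|E|^2=|W|^2+2\Phi$ and $|E^\#|^2=|W|^2-2\Phi$, and $\Phi\geqslant0$ by \eqref{eq:flux}. The equation $E_t=-\ii zaE-\frac{a'}{2a}E^\#$ then gives \eqref{eq:logE}. Thus $\log E+\ii z\Lambda$ is bounded and holomorphic in the upper half-plane, and is the Poisson integral of its boundary values. Its real part gives \eqref{eq:poisson}. Its imaginary part and the Cauchy--Riemann equations give $\partial_y\ln|E|=p_y*\partial_r\theta\geqslant0$.
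\end{proof}

\subsection{The Lyapunov exponent}
From now on, $\Sigma':=\{r>0:\gamma(r)\geqslant\gamma_*/4\}$. The next lemma collects facts of a standard kind. Its proof uses the operator argument of \cite{KS}.

\begin{lemma}\label{lem:lyap}
The limits \eqref{eq:limits} exist almost surely. The function $\gamma$ is even, nonnegative and continuous, vanishes at zero and at infinity, and $\gamma_*>0$. Almost surely,
\begin{align}\label{eq:uniform}
\ln|E(t,r)|\leqslant t\gamma(r)+o(t)\quad\mbox{uniformly in }r\in\mb R.
\end{align}
For $r\in\Sigma'$ and $z$ in a fixed complex neighborhood of $\Sigma'$,
\begin{align}\label{eq:negative}
\mb P\bigl(\|P_1(r)\|\geqslant1+c\bigr)\geqslant c\quad\mbox{and}\quad\mb E|T_N(z)e_1|^{-1}\leqslant C\ee^{-cN}.
\end{align}
\end{lemma}

\begin{proof}
Since $E(t,-r)=\overline{E(t,r)}$ and $E(t,0)=[a(t)]^{-1/2}$, let $r>0$. The density of $r\tau_k$ modulo $\pi$ lies between two positive constants, locally uniformly in $r$. Hence the angles modulo $\pi$ at the ends of the waiting intervals form a Markov chain satisfying Doeblin's condition. Its law converges exponentially fast in total variation, uniformly in the initial angle and locally uniformly in $r$. The same holds backward in time.

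The law of large numbers for this chain gives \eqref{eq:limits} for every initial direction, so $N^{-1}\ln\|T_N\|\to\mu\gamma$. Also $\mb E\ln|T_Ne_1|=N\mu\gamma+O(1)$ locally uniformly, so $\gamma$ is continuous on $(0,+\infty)$. By \eqref{eq:pruefer} and the Riemann--Lebesgue lemma, $\ln\|P_k(r)\|$ is uniformly bounded and tends to zero as $r\to\infty$. It vanishes at $r=0$. Since $0\leqslant\mu\gamma\leqslant\mb E\ln\|P_1\|$, the function $\gamma$ tends to zero at both ends. By Dini's theorem, $2^{-p}\mb E\ln\|T_{2^p}\|$ decreases to $\mu\gamma$ uniformly. Submultiplicativity and the law of large numbers in the Banach space $\ml C_0(\mb R)$, applied to groups of $2^p$ cells, prove \eqref{eq:uniform}.

Suppose that a pulse $b$ has $P(r)\in SO(2)$ for all real $r$. The bounded holomorphic function in the proof of Lemma~\ref{lem:HB}, formed for this pulse alone, then has zero real part. Hence $P(r)=R(r\int b)$. Since $P'(0)=\bigl(\begin{smallmatrix}0&-\int b^2\\1&0\end{smallmatrix}\bigr)$, we get $\int b=\int b^2=1$, that is, $b\equiv1$. By analyticity and Fubini's theorem, for almost every $r$ we have $P_1(r)\notin SO(2)$ with positive probability.

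Fix any $r>0$ with this property. On $L^2(\mb R/\pi\mb Z)$ put
\begin{align*}
S\phi(\theta):=\mb E\phi(\theta+r\tau_1),\qquad\ml U_P\phi(\theta):=|Pe(\theta)|^{-1}\phi\bigl(\arg Pe(\theta)\bigr).
\end{align*}
The operator $\ml U_P$ is unitary. The operator $S$ is compact, maps $L^2$ into $L^\infty$, and strictly decreases the norm of every nonconstant function. If $P\notin SO(2)$, then $\ml U_P1$ is not constant, so $\|S\ml U_PS\|<1$. Therefore
\begin{align*}
\mb E|T_N(r)e(\theta)|^{-1}=\bigl((S\,\mb E\,\ml U_{P_1})^N1\bigr)(\theta)\leqslant C\ee^{-cN},
\end{align*}
and $\gamma(r)>0$ by Jensen's inequality. Thus $\gamma_*>0$.

The first bound in \eqref{eq:negative} follows from $\mu\gamma\leqslant\mb E\ln\|P_1\|$ and $\|P_1\|\leqslant C$. For $r\in\Sigma'$, by separating real and imaginary parts, we find $N_1$ with $\mb E|T_{N_1}(r)e|^{-1}\leqslant\frac14$ for all unit $e\in\mb C^2$. By dominated convergence, the bound $\frac12$ holds for all complex $z$ near $r$. Iteration and compactness of $\Sigma'$ give the second bound.
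\end{proof}

The almost sure assertions of Theorem~\ref{thm:peak} follow from \eqref{eq:uniform} and from \eqref{eq:limits} at one point of $\Sigma_*$. So does \eqref{eq:peak} for $r\notin\Sigma$.

\section{Dirichlet eigenvalues}

A \emph{box} is a union of $m$ consecutive cells, numbered $1,\ldots,m$ in this section. Let $V^-$ and $V^+$ be the solutions of \eqref{eq:system} that equal $e_1$ at its left and right end, respectively. We call $\lambda>0$ an \emph{eigenvalue} if they are proportional for $z=\lambda$. Let $\ml N(I)$ count the eigenvalues in a closed interval $I$. All intervals lie in a fixed compact subset of $(0,+\infty)$.

Let $\varphi_k(r)$ be the angle of $V^-$ at the start of the $k$th waiting interval minus the angle of $V^+$ at its end. This function does not depend on $\tau_k$, and it is increasing by \eqref{eq:pruefer}. We write $\Delta_I\varphi_k$ for its increment on $I$. For each $k$, the eigenvalues are the positive solutions of
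\begin{align*}
\Theta_k(\lambda):=\lambda\tau_k+\varphi_k(\lambda)\in\pi\mb Z.
\end{align*}
Normalize $V^+$ to have length one on the $k$th waiting interval, and let $\beta_k(\lambda)\in[c,C]$ be the integral of $a|V^+|^2$ over the $k$th pulse. At an eigenvalue, \eqref{eq:pruefer} shows that $\Theta_k'(\lambda)$ is the integral of $a|V^+|^2$ over the box. Hence
\begin{align}\label{eq:weights}
w_k(\lambda):=\frac{\tau_k+\beta_k(\lambda)}{\Theta_k'(\lambda)}\quad\mbox{satisfies}\quad\sum_{k=1}^mw_k(\lambda)=1,\qquad\mbox{and}\qquad\frac{\partial\lambda}{\partial\tau_k}=-\frac{\lambda}{\Theta_k'(\lambda)}.
\end{align}

\subsection{Averaging over one waiting time}

\begin{lemma}\label{lem:average}
The following assertions hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\alpha\in\ml C^1(0,+\infty)$, $\alpha'>0$, and $\mb E\ml N(I)=\frac{m\mu}{\pi}\int_I\alpha'(r)\dd r+O(|I|)$.
\item $\mb E\sum_{\lambda\in I}w_k(\lambda)\leqslant C|I|$. For $k\geqslant2$, the event $\{\tau_k\leqslant s\}$ contributes at most $Cs|I|$ to this expectation.
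\item If, for each $k$, the event $\ml H_k$ does not depend on $\tau_k$, then
\begin{align*}
\mb E\Bigl[\ml N(I);\bigcap_k\ml H_k\Bigr]\leqslant C|I|\sum_k\mb P(\ml H_k).
\end{align*}
\item $\mb E\Delta_I\varphi_k\leqslant Cm|I|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integrate in $\tau_k$ alone and change variables by \eqref{eq:weights}. The conditional mean of $\sum_{\lambda\in I}w_k(\lambda)$ is $\int_I\varrho_k(\lambda)\dd\lambda$, where
\begin{align}\label{eq:rho}
\varrho_k(\lambda):=\frac1\lambda\sum_{\tau>0:\ \lambda\tau+\varphi_k(\lambda)\in\pi\mb Z}\bigl(\tau+\beta_k(\lambda)\bigr)f(\tau)\in[c,C].
\end{align}
This proves (iii), since $\sum_kw_k=1$, and the first part of (ii). A term with $\tau\leqslant s$ occurs only if $\dist(\varphi_k(\lambda),\pi\mb Z)\leqslant\lambda s$. For $k\geqslant2$ this has probability $O(s)$, which completes (ii).

For $k\geqslant2$, the function $\mb E\varrho_k$ is continuous by dominated convergence. The forward and backward chains of angles are independent and converge exponentially fast. Hence $\mb E\varrho_k=\varrho+O(\ee^{-c\min\{k,m-k\}})$ with a positive continuous function $\varrho$, and $\mb E\ml N(I)=m\int_I\varrho+O(|I|)$. On the other hand, $\pi\ml N(I)$ differs from the increment of $\theta(t_m,\cdot)$ on $I$ by at most $\pi$. Letting $m\to\infty$ gives $\pi\varrho=\mu\alpha'$, which proves (i).

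Finally, condition on all variables except $\tau_k$. The value of $\Theta_k$ at the left end of $I$ has a density bounded below modulo $\pi$. The conditional mean of $\ml N(I)$ is thus at least $c\Delta_I\varphi_k$, and (iv) follows from (i).
\end{proof}

\subsection{Several eigenvalues in one box}
The next estimates are of Minami and decorrelation type; compare \cite{CGK,Klopp,Shirley}. We need the second one uniformly in the positions of both intervals.

\begin{lemma}\label{lem:two}
Let $m$ be large, and let $I,I'\subset\Sigma'$ have length $g\leqslant m^{-5}$. Then
\begin{align}
\mb P\bigl(\ml N(I)\geqslant6\bigr)&\leqslant C(mg)^3+C\ee^{-cm},\label{eq:minami}\\
\mb P\bigl(\mbox{there are distinct eigenvalues }\lambda\in I,\ \lambda'\in I'\bigr)&\leqslant Cm^5g^{\frac{21}{20}}+C\ee^{-cm}.\label{eq:decor}
\end{align}
\end{lemma}

\begin{proof}
Outside an event of probability $C\ee^{-cm}$, all $\tau_k$ are at most $m$. Then $\ml N(I)\geqslant q+2$ implies $\Delta_I\varphi_k\geqslant q\pi$ for every $k$, and this inequality implies $\ml N(I)\geqslant q$. Lemma~\ref{lem:average}(iii) gives
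\begin{align*}
\mb P(\ml N(I)\geqslant q+2)\leqslant Cmg\,\mb P(\ml N(I)\geqslant q)+C\ee^{-cm},
\end{align*}
and \eqref{eq:minami} follows.

For \eqref{eq:decor}, it suffices in the same way to find, for each $k$, a necessary condition that does not involve $\tau_k$ and has probability at most $Cm^4g^{1/20}+C\ee^{-cm}$. Let $r,r'$ be the centers of $I,I'$. If $|r-r'|\leqslant g^{1/4}$, then $\varphi_k$ must increase by at least one on the convex hull of $I\cup I'$. By Lemma~\ref{lem:average}(iv), this has probability $O(mg^{1/4})$.

Let $|r-r'|>g^{1/4}$. The event $\Delta_I\varphi_k+\Delta_{I'}\varphi_k\geqslant g^{1/2}$ has probability $O(mg^{1/2})$. Outside it, $\Theta_k(r)$ and $\Theta_k(r')$ must lie within $2g^{1/2}$ of multiples of $\pi$ of size $O(m^2)$. Then
\begin{align*}
\psi:=\frac{\Theta_k(r)}{r}-\frac{\Theta_k(r')}{r'}=\frac{\varphi_k(r)}{r}-\frac{\varphi_k(r')}{r'},
\end{align*}
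which does not depend on $\tau_k$, lies in one of $Cm^4$ fixed intervals of length $Cg^{1/2}$.

Suppose that $k>m/2$; otherwise we argue with the cells to the right of $k$. For $j<k$, let $\Pi_j$ be the transfer matrix from the end of the $j$th waiting interval to the start of the $k$th. Take the largest $j$ for which $\max\{\|\Pi_j(r)\|,\|\Pi_j(r')\|\}\geqslant\sqrt{1+c}$, with $c$ from \eqref{eq:negative}. It exists as soon as some pulse before the $k$th cell has $\|P(r)\|\geqslant1+c$, hence with probability $1-O(\ee^{-cm})$. Both norms are then at most $C$, and the choice of $j$ does not involve $\tau_j$. As a function of $s=\tau_j$, the quantity $\psi$ has derivative
\begin{align*}
|\Pi_j(r)e(\vartheta+rs)|^{-2}-|\Pi_j(r')e(\vartheta'+r's)|^{-2}
\end{align*}
for some angles $\vartheta,\vartheta'$. Up to a factor in $[c,C]$, this equals
\begin{align*}
\chi(s)=d_0+d_1\cos(2rs+\vartheta_1)+d_2\cos(2r's+\vartheta_2),\qquad|d_1|+|d_2|\geqslant c.
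\end{align*}
The function $\chi$ solves a linear equation of order five with bounded constant coefficients. On each unit interval it therefore has at most $C$ zeros, and its derivatives up to order three are bounded by $C\sup|\chi|$. Applying $\partial_s(\partial_s^2+4r'^2)$ and $\partial_s(\partial_s^2+4r^2)$, we find $\sup|\chi|\geqslant c|r-r'|\geqslant cg^{1/4}$.

The Tur\'an--Nazarov inequality \cite{Nazarov} states that a sum of five exponentials with imaginary exponents satisfies $\sup|\chi|\leqslant C|Z|^{-4}\sup_Z|\chi|$ on a unit interval, for each subset $Z$ of positive measure. Hence $|\chi|\leqslant g^{9/20}$ on a set of measure $O(g^{1/20})$. Off this set, by piecewise monotonicity, $\psi$ lies in a given interval of length $Cg^{1/2}$ on a set of measure $O(g^{1/2-9/20})=O(g^{1/20})$. Summing over unit intervals with $f(s)\leqslant C\ee^{-cs}$ completes the proof.
\end{proof}

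\section{Selection of one wave number}\label{sec:peak}

\subsection{A small random dilation}
For large $t$ we put
\begin{align*}
L_\nu:=2^{10^\nu},\qquad h_\nu:=\frac{L_\nu}{t},\qquad g:=t^{-\frac{97}{100}},\qquad\ell:=\lceil(\ln t)^2\rceil,\qquad m:=\ell^2+2\ell.
\end{align*}
Let $\nu_*$ be the largest integer with $L_{\nu_*}\leqslant t^{1/100}$, and let $H:=h_{\nu_*}$. Then $t\leqslant L_{\nu_*}^{1000}$ and $H/g\leqslant t^{-1/50}$.

Up to a remainder of fewer than $m$ cells, we divide the first $\lfloor t/\mu-t^{2/3}\rfloor$ cells alternately into \emph{buffers} of $\ell$ cells and \emph{cores} of $\ell^2$ cells, beginning and ending with a buffer. The $j$th box consists of the $j$th core and the two adjacent buffers. Boxes whose indices have the same parity are independent.

Let the variables $\sigma_j$ be uniform on $[-H/2,H/2]$, independent of each other and of $a$. Let $a^\sigma$ be the speed obtained by multiplying all waiting times in the $j$th core by $\ee^{\sigma_j}$, for every $j$. By Assumption~\ref{A2},
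\begin{align*}
\int_0^\infty\Bigl(\sqrt{\ee^{-s}f(\ee^{-s}\tau)}-\sqrt{f(\tau)}\Bigr)^2\dd\tau\leqslant Cs^2.
\end{align*}
The squared Hellinger distance is subadditive for product measures. Therefore
\begin{align}\label{eq:TV}
\mbox{the laws of $a^\sigma$ and $a$ are at total variation distance }O(H\sqrt t)=o(1).
\end{align}

Each eigenvalue of the $j$th box is now a function $\lambda(\sigma_j)$. By \eqref{eq:weights}, applied to the dilated box,
\begin{align}\label{eq:velocity}
-\lambda'=\lambda\sum_{k\in\mathrm{core}}\frac{\tau_k}{\tau_k+\beta_k}w_k\in[0,\lambda].
\end{align}
Call $\lambda$ \emph{isolated} if $\lambda(0)\in\Sigma'$ and the undilated box has no other eigenvalue within $3g$ of $\lambda(0)$. In that case
\begin{align}\label{eq:linear}
\lambda'(s)=\lambda'(0)+O(H/g)\quad\mbox{for }|s|\leqslant H/2.
\end{align}
To see this, pull the dilated problem back to the undilated box. It is given on $H_0^1$ by the form $\int(\ee^{-s\mathbf 1}|v'|^2-z^2\ee^{s\mathbf 1}a^2|v|^2)$, where $\mathbf 1$ is the indicator of the dilated intervals. Use the norm with square $\int(|v'|^2+a^2|v|^2)$. For $s=0$ and $|z-\lambda(0)|=g$, the associated operator has an inverse of norm $O(1/g)$, by the spectral theorem. It changes by $O(|s|)$ for complex $s$. By the argument principle, $\lambda(s)$ is holomorphic for $|s|\leqslant cg$ and stays in the disc $|z-\lambda(0)|<g$. Cauchy's estimate gives $\lambda''=O(1/g)$, and \eqref{eq:linear} follows.

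Given $\kappa>0$, we call an isolated eigenvalue \emph{fast} if $-\lambda'(0)\geqslant\kappa$. For large $t$, fast eigenvalues satisfy $\kappa/2\leqslant-\lambda'\leqslant\kappa_1$ with a fixed integer $\kappa_1$.

For $\nu\leqslant\nu_*$, divide $[-H/2,H/2]$ into intervals of length $h_\nu$. Let $Q_j^\nu$ be the one containing $\sigma_j$, and let $\ml F_\nu$ be generated by $a$ and all the $Q_j^\nu$. The \emph{$\nu$-path} of a fast eigenvalue is the interval $\lambda(Q_j^\nu)$; its length is at most $\kappa_1h_\nu$. We introduce the measure
\begin{align*}
\omega_\nu(I):=\sum_j\ \sum_{\lambda\text{ fast in box }j}\mb P\bigl(\lambda(\sigma_j)\in I\bigm|\ml F_\nu\bigr).
\end{align*}
An interval $[k/t,(k+1)/t]$ with $k\in\mb N$ is \emph{elementary} if it lies within distance $t^{-1/2}$ of $\Sigma$. Each box contributes at most $2/(\kappa L_\nu)$ to the measure of an elementary interval. Finally, put $\ml Z:=\{r+\ii y:r\in\Sigma,\ 1/t\leqslant y\leqslant H\}$.

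\begin{lemma}\label{lem:good}
Given $\delta>0$, there is $\kappa>0$ such that, with probability tending to one, the undilated speed has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item All boxes end before time $t$, and all their waiting times are at most $\ell$.
\item The transfer matrix $T$ of each buffer satisfies $|T(z)e_1|\geqslant t^{12}$ on $\ml Z$.
\item For all $r,r'\in\Sigma$, no box has more than five eigenvalues within $g$ of $r$, and at most $400$ boxes have two distinct eigenvalues within $g$ of $r$ and of $r'$, respectively.
\item $|\omega_{\nu_*}(I)-\alpha'(r)/\pi|\leqslant\delta$ for every elementary interval $I$ and every $r\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (a) follows from Chebyshev's inequality and the tail of $f$. For (b), the function $1/|E|$ of a buffer is subharmonic in the upper half-plane. The mean value inequality and \eqref{eq:negative} bound the expectation of its supremum on $\ml Z$ by $Ct^2\ee^{-c\ell}$. We then use Markov's inequality and a union bound.

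For (c), choose $O(1/g)$ intervals of length $4g$ so that each $[r-g,r+g]$ with $r\in\Sigma$ lies in one of them. The first assertion follows from \eqref{eq:minami}, since $tm^3g^2\to0$. By \eqref{eq:decor}, for a fixed pair of intervals the expected number of boxes in question is at most $t^{-0.018}$. The probability that $200$ of them have indices of the same parity is thus $O(t^{-3.6})$, and there are $O(t^2)$ pairs.

For (d), fix $\sigma_j$. On the event that all waiting times are at most $2\ell$, the laws of the dilated and undilated box have relative density $1+O(m\ell H)$. The complementary event contributes $O(t^{-10})$ to the expectations below. We may therefore apply Lemma~\ref{lem:average} to the dilated box, up to a factor $1+o(1)$.

By \eqref{eq:linear}, an eigenvalue in $I$ that is not fast either has a neighbor within $4g$ or satisfies $-\lambda'(\sigma_j)\leqslant2\kappa$. In the first case each $\varphi_k$ increases by at least one on the $4g$-neighborhood of $I$. By parts (iii) and (iv) of that lemma, the expected number of such eigenvalues is $O(m^2g/t)$. In the second case, for small $\kappa$, \eqref{eq:velocity} shows that at least half of the weight $\sum w_k$ comes from buffer cells and cells with $\tau_k\leqslant\sqrt\kappa$. By part (ii), the expected number is $O((\ell+m\sqrt\kappa)/t)$. There are $(1+o(1))t/(\mu m)$ boxes, so part (i) gives
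\begin{align*}
\mb E\omega_{\nu_*}(I)=\alpha'(r)/\pi+O(\sqrt\kappa)+o(1).
\end{align*}
Fix $\kappa$ small. By Bernstein's inequality, applied to even and odd boxes separately, a deviation of $\delta/2$ from the mean has probability $O(\ee^{-cL_{\nu_*}})$. There are $O(t)$ elementary intervals, which proves (d).
\end{proof}

In Sections~\ref{sec:move}--\ref{sec:imag} we fix $0<\delta<\frac1{10}\min_{\Sigma'}\alpha'$, the corresponding $\kappa$, and a speed satisfying (a)--(d). Probabilities there refer to $\sigma$ only. Constants may depend on $\delta$ and $\kappa$, but not on $\nu$, $t$ or the fixed speed.

\subsection{The effect of moving one box}\label{sec:move}
The dilation carries the time $t$ to
\begin{align*}
t^\sigma:=t+\sum_j(\ee^{\sigma_j}-1)\sum_{k\in\mathrm{core}\ j}\tau_k.
\end{align*}
Let $E^\sigma$ be the amplitude for the speed $a^\sigma$, and put
\begin{align*}
X(z;\sigma):=\ln|E^\sigma(t^\sigma,z)|,\qquad Y(r):=X(r+\ii/t;\sigma)\quad\mbox{for }r\in\Sigma.
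\end{align*}
The next lemma serves the purpose of the avalanche principle of \cite{GS}.

\begin{lemma}\label{lem:move}
If $\sigma$ and $\sigma'$ differ only in the $j$th coordinate and $z=r+\ii y\in\ml Z$, then
\begin{align}\label{eq:move}
X(z;\sigma')-X(z;\sigma)=\sum_{|\lambda(0)-r|\leqslant g}\ln\frac{|z-\lambda(\sigma_j')|}{|z-\lambda(\sigma_j)|}+O\bigl(t^{-\frac1{60}}\bigr),
\end{align}
where the sum is over eigenvalues of the $j$th box. In particular, if $|\sigma_j'-\sigma_j|\leqslant h_\nu$, then $Y$ changes by at most $C\ln L_\nu$ at every point of $\Sigma$.
\end{lemma}

\begin{proof}
Let $W^\pm$ solve \eqref{eq:system} for $a^\sigma$, with $W^-(0)=e_1$ and $W^+(t^\sigma)=(\ii,1)$. Then $E^\sigma(t^\sigma,z)=\det(W^-,W^+)$. Lengthening the $k$th waiting interval inserts a rotation, so
\begin{align}\label{eq:logder}
\partial_{\tau_k}\log\det(W^-,W^+)=z\frac{\det(JW^-,W^+)}{\det(W^-,W^+)},
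\end{align}
evaluated at any point $s$ of that interval. The same formula holds for $D(z):=-\det(V^-,V^+)$, where $V^\pm$ belong to the $j$th box. We compare the two expressions for $k$ in the core.

The solutions $W^-,V^-$ start with zero flux. If $W$ is either of them, \eqref{eq:flux} and the comparability of $|W|$ on unit intervals give
\begin{align}\label{eq:fluxbound}
|W(s)|^2\geqslant|W_1(s)W_2(s)|\geqslant\Phi(W(s))\geqslant ct^{-1}|W(s')|^2
\end{align}
whenever $s$ is at least one unit past the starting point and $s'$ lies between the two. The solutions $W^+,V^+$ end with nonpositive flux and obey the reflected inequality for $-\Phi$. Put $d(W,V):=|\det(W,V)|/(|W||V|)$. This is the chordal distance between complex directions, and $\Phi(W)/|W|^2$ is Lipschitz with respect to it. At the point $s$, each of $W^-,V^-$ is therefore at distance at least $c/t$ from each of $W^+,V^+$.

Let $s_0$ be the left end of the box. Constancy of the determinant, \eqref{eq:fluxbound} and property (b) give
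\begin{align*}
d(W^-(s),V^-(s))\leqslant\frac{|W^-(s_0)|}{|W^-(s)||V^-(s)|}\leqslant Ct^{-11}.
\end{align*}
For the right buffer, \eqref{eq:fluxbound} gives $|T^{-1}e_1|\geqslant|(Te_1)_2|\geqslant ct^{11}$. Hence also $d(W^+(s),V^+(s))\leqslant Ct^{-10}$. Replacing $W^\pm$ by $V^\pm$ thus changes \eqref{eq:logder} by $O(t^{-8})$. Summing over the core, we obtain
\begin{align*}
\partial_{\sigma_j}X=\partial_{\sigma_j}\ln|D|+O(t^{-7}).
\end{align*}

Let $\ml L\leqslant Cm^2$ be the length of the box. Hadamard's theorem gives $D(z)=z\ml L\prod_\lambda(1-z^2/\lambda^2)$, and the $p$th eigenvalue is at least $cp/\ml L$ by the min-max principle. We have $|\lambda'|\leqslant\lambda$ and $|\partial_{\sigma_j}\ml L|\leqslant\ml L$. Hence all factors other than $z-\lambda$ with $|\lambda(0)-r|\leqslant g$ contribute $O(\ml L/g)$ to $\partial_{\sigma_j}\ln|D|$. Integration in $\sigma_j$ proves \eqref{eq:move}, because $m^2H/g=O(t^{-1/60})$. For the last assertion, the sum has at most five terms, each of modulus at most $\ln(1+Cth_\nu)$.
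\end{proof}

\subsection{Induction on scales}
Let $\hat r$ be the smallest maximizer of $Y$. With a constant $C_1\geqslant1$ fixed in the proof of Lemma~\ref{lem:induction}, we consider two events for each $\nu\leqslant\nu_*$:
\begin{itemize}
\item $\ml G_\nu$: $Y(r)\leqslant Y(\hat r)-L_\nu^{1/8}$ for all $r\in\Sigma$ with $|r-\hat r|\geqslant2C_1h_\nu$.
\item $\ml R_\nu$: $|\omega_\nu(I)-\omega_{\nu_*}(I)|\leqslant\sum_{\nu\leqslant\nu'<\nu_*}L_{\nu'}^{-1/4}$ for all elementary $I$ with $\dist(\hat r,I)\leqslant L_\nu^2/t$.
\end{itemize}
The event $\ml R_{\nu_*}$ is certain, and we declare $\ml G_{\nu_*+1}$ to be certain. Throughout, $\nu\geqslant\nu_0$ with $\nu_0$ sufficiently large, independently of $t$. On $\ml R_\nu$, the intervals in its definition satisfy
\begin{align}\label{eq:density}
|\omega_\nu(I)-\alpha'(\hat r)/\pi|\leqslant2\delta,\qquad\mbox{hence}\qquad c\leqslant\omega_\nu(I)\leqslant C.
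\end{align}
Let $3I$ be the union of an elementary interval $I$ and its two neighbors. A fast eigenvalue whose $\nu$-path meets $I$ contributes at least $1/(\kappa_1L_\nu)$ to $\omega_\nu(3I)$. Thus
\begin{align}\label{eq:count}
\#\{\mbox{$\nu$-paths that meet }I\}\leqslant\kappa_1L_\nu\,\omega_\nu(3I).
\end{align}

We first show that an event which is very unlikely at a fixed frequency remains unlikely at the maximizer. The loss does not depend on $t$.

\begin{lemma}\label{lem:transfer}
For each elementary $I$, let $\ml S_I$ be an $\ml F_\nu$-measurable set of at most $CL_\nu$ boxes. Let $\ml E_I$ be an event determined by $\ml F_\nu$ and $(\sigma_j)_{j\in\ml S_I}$, with $\mb P(\ml E_I|\ml F_\nu)\leqslant p$. Then
\begin{align*}
\mb P\bigl(\ml G_{\nu+1}\mbox{ occurs, and }\ml E_I\mbox{ occurs for some $I$ with }\dist(\hat r,I)\leqslant h_{\nu+1}\bigr)\leqslant CL_\nu^{1000}p.
\end{align*}
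\end{lemma}

\begin{proof}
For $\nu=\nu_*$ this is a union bound over $O(t)$ intervals. Let $\nu<\nu_*$. Let $\ml D_I$ be the event that, for every choice of $\sigma_j\in Q_j^\nu$ with $j\in\ml S_I$, all maximizers of $Y$ lie within $3C_1h_{\nu+1}$ of $I$. Given $\ml F_\nu$, this event depends only on the other coordinates, so it is independent of $\ml E_I$. At most $CL_{\nu+1}$ of the events $\ml D_I$ occur at the same time. Hence $\sum_I\mb P(\ml D_I\cap\ml E_I)\leqslant CL_{\nu+1}p$.

By Lemma~\ref{lem:move}, changing the coordinates in $\ml S_I$ changes $Y$ by at most $CL_\nu\ln L_\nu$. This is less than half of $L_{\nu+1}^{1/8}=L_\nu^{5/4}$. Thus $\ml G_{\nu+1}$ and $\dist(\hat r,I)\leqslant h_{\nu+1}$ together imply $\ml D_I$.
\end{proof}

\begin{lemma}\label{lem:induction}
With probability at least $1-CL_{\nu_0}^{-1/6}$, the events $\ml G_\nu$ and $\ml R_\nu$ occur for all $\nu_0\leqslant\nu\leqslant\nu_*$.
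\end{lemma}

\begin{proof}
Consider the first event that fails in the list $\ml R_{\nu_*},\ml G_{\nu_*},\ml R_{\nu_*-1},\ml G_{\nu_*-1},\ldots$ It suffices to bound the probabilities of $\ml R_\nu^c\cap\ml R_{\nu+1}\cap\ml G_{\nu+2}$ and of $\ml G_\nu^c\cap\ml R_\nu\cap\ml G_{\nu+1}$ by $CL_\nu^{-1/6}$.

\emph{Step 1: the density passes to the next scale.} For an elementary $I$, let $\ml S_I$ consist of the boxes with a $(\nu+1)$-path that meets $I$, and put
\begin{align*}
\ml E_I:=\bigl\{|\omega_\nu(I)-\omega_{\nu+1}(I)|>L_\nu^{-1/4}\bigr\}.
\end{align*}
If $\omega_{\nu+1}(3I)$ exceeds three times the upper bound in \eqref{eq:density}, we replace both by the empty set. On $\ml R_{\nu+1}$ this replacement does not affect the intervals relevant to $\ml R_\nu$. By \eqref{eq:count}, $|\ml S_I|\leqslant CL_{\nu+1}$. Given $\ml F_{\nu+1}$, the variable $\omega_\nu(I)$ is a sum of independent terms in $[0,C/L_\nu]$, indexed by $\ml S_I$, with mean $\omega_{\nu+1}(I)\leqslant C$. Bernstein's inequality gives $\mb P(\ml E_I|\ml F_{\nu+1})\leqslant2\exp(-cL_\nu^{1/2})$. Lemma~\ref{lem:transfer}, at level $\nu+1$, proves the first bound.

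\emph{Step 2: digits that raise one peak.} Write $h=h_\nu$ and $L=L_\nu$. For each interval $B=[kh,(k+1)h]$ that meets $\Sigma$, put
\begin{align*}
Z_B:=\max_{B\cap\Sigma}Y-\max\{Y(r'):r'\in\Sigma,\ \dist(r',B)\geqslant C_1h\}.
\end{align*}
If $\hat r\in B$ and $\ml G_\nu$ fails, then $0\leqslant Z_B\leqslant L^{1/8}$.

Consider the fast eigenvalues whose $\nu$-paths meet $B':=B-(\kappa_1+2)h$. They belong to distinct boxes, and there are at least $\omega_\nu(B')$ of them. If $\hat r\in B$ and $\ml R_\nu$ occurs, \eqref{eq:density} shows that there are at least $N:=\lfloor cL\rfloor$. Whenever there are that many, we call $B$ \emph{admissible} and select the first $N$ boxes. This selection is $\ml F_\nu$-measurable. For a selected box, let $\epsilon_j=0$ if $\sigma_j$ lies in the left half of $Q_j^\nu$, and $\epsilon_j=1$ otherwise. Condition on $\ml F_\nu$, on the unselected coordinates, and on the position of each selected $\sigma_j$ within its half. Then $\epsilon$ is uniform on $\{0,1\}^N$, and $Z_B$ is a function of $\epsilon$.

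A selected eigenvalue stays to the left of $B$, at a distance between $h$ and $Ch$ from each of its points. Changing $\epsilon_j$ from $0$ to $1$ moves it further left by an amount between $\kappa h/4$ and $\kappa_1h/2$. Since it is isolated, \eqref{eq:move} shows that $Y$ increases on $B\cap\Sigma$ by at least a constant $c_1>0$, which does not depend on $C_1$.

Now let $\dist(r',B)\geqslant C_1h$. The selected eigenvalue contributes at most $C/C_1$ to \eqref{eq:move} at $r'$. We fix $C_1$ so that this is at most $c_1/4$. By property (c), other eigenvalues contribute for at most $400$ selected boxes, and each such box changes $Y(r')$ by at most $C\ln L$. Changing $s$ digits from $0$ to $1$ therefore increases $Z_B$ by at least $c_1s/2-C\ln L$. In particular, with $s_0:=\lceil L^{1/7}\rceil$,
\begin{align}\label{eq:raise}
\mbox{changing at least $s_0$ digits from $0$ to $1$ increases $Z_B$ by more than }L^{1/8}.
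\end{align}

\emph{Step 3: counting along chains.} Put
\begin{align*}
\ml A_B:=\Bigl\{0\leqslant Z_B\leqslant L^{1/8},\ \ \sum_j\epsilon_j\leqslant N/2+N^{2/3}\Bigr\}.
\end{align*}
Starting from zero, change the digits to $1$ in a uniformly random order. This gives a chain $\epsilon^0,\ldots,\epsilon^N$. The probability of any subset of the cube is the expected sum of $q_l:=2^{-N}\binom Nl$ over the levels $l$ at which the chain lies in that subset.

Suppose that a chain first enters $\ml A_B$ at level $l_0$. By \eqref{eq:raise}, at every level $l\geqslant l_0+s_0$ it lies outside $\ml A_B$ and inside $\{Z_B>0\}$. For $l\leqslant N/2+2N^{2/3}$ we have $q_{l+1}/q_l\geqslant1-CN^{-1/3}$. Hence each of the $\lfloor N^{1/3}\rfloor$ levels that follow $l_0+s_0$ has weight at least $c\max_{l_0\leqslant l<l_0+s_0}q_l$. Averaging over chains and removing the conditioning, we obtain
\begin{align*}
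\mb P(B\mbox{ is admissible},\ \ml A_B)\leqslant Cs_0N^{-1/3}\,\mb P(Z_B>0)\leqslant CL^{-1/6}\,\mb P(Z_B>0).
\end{align*}
The inequality $Z_B>0$ forces $\dist(\hat r,B)<C_1h$, so it holds for at most $C$ intervals at a time. Summing over $B$ gives the bound $CL^{-1/6}$.

It remains to treat the case $\sum_j\epsilon_j>N/2+N^{2/3}$ for an interval $B$ containing $\hat r$. Given $\ml F_\nu$, this inequality has probability at most $\exp(-2N^{1/3})$ for each $B$, by Hoeffding's inequality. We attach this event to an elementary interval in $B$ and apply Lemma~\ref{lem:transfer}. This proves the second bound.
\end{proof}

\subsection{Growth in the imaginary direction}\label{sec:imag}
The next lemma will give the lower bound for the speed of the front.

\begin{lemma}\label{lem:imag}
Let $\nu$ be large and fixed, and put $y:=L_\nu^{3/2}/t$. For large $t$, on $\ml R_\nu$, every $r\in\Sigma$ with $|r-\hat r|\leqslant2C_1h_\nu$ satisfies
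\begin{align*}
X(r+\ii y;\sigma)-Y(r)\geqslant\bigl(\alpha'(r)-7\delta\bigr)ty.
\end{align*}
\end{lemma}

\begin{proof}
The function $\phi(s):=\frac12\ln\frac{s^2+y^2}{s^2+t^{-2}}$ is positive, decreases in $|s|$, and has integral $\pi(y-1/t)$. Let $I_*$ be the interval of length $L_\nu^2/t$ centered at $r$. Let $\ml S$ be the set of boxes with a $\nu$-path that meets $I_*$. By \eqref{eq:count}, $|\ml S|\leqslant CL_\nu^3$.

Define $\sigma'$ by moving each $\sigma_j$ with $j\in\ml S$ to the farther end of $[-H/2,H/2]$. The corresponding eigenvalues are then at distance at least $cH$ from $r$, where $\phi=o(1)$ as $t\to+\infty$. By Lemma~\ref{lem:HB}, $X(r+\ii y;\sigma')\geqslant X(r+\ii/t;\sigma')$. Applying \eqref{eq:move} at both points, we get
\begin{align*}
X(r+\ii y;\sigma)-Y(r)+o(1)\geqslant\sum_{j\in\ml S}\phi\bigl(\lambda(\sigma_j)-r\bigr)\geqslant\sum_{I\subset I_*}\omega_\nu(I)\,\phi\bigl(\dist(r,I)+(\kappa_1+1)h_\nu\bigr).
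\end{align*}
Here $I$ runs over elementary intervals, and we used that a $\nu$-path has length at most $\kappa_1h_\nu$. By \eqref{eq:density}, the last sum is at least $(\alpha'(\hat r)-2\pi\delta)L_\nu^{3/2}-CL_\nu\ln L_\nu$. The lemma follows, since $2\pi<7$ and $\alpha'$ is continuous.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:peak}}
It remains to prove \eqref{eq:peak} on $\Sigma$. We prove at the same time that, for every $\varepsilon>0$, there is $s_\varepsilon>0$ such that
\begin{align}\label{eq:typelower}
\mb P\bigl(\ln|F_t(\ii s_\varepsilon)|\geqslant(\alpha'(r_t)-\varepsilon)s_\varepsilon\bigr)\geqslant1-\varepsilon\quad\mbox{for large }t.
\end{align}
By \eqref{eq:TV}, we may prove both statements for $a^\sigma$. In this proof, $M_t$, $r_t$ and $F_t$ refer to that speed. Take $\delta<\varepsilon/8$, and then take $\nu_0$ so large that the exceptional probability in Lemma~\ref{lem:induction} is less than $\varepsilon/2$.

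Given property (a), the difference $t^\sigma-t$ has mean $O(tH^2)$ and variance $O(tm^4H^2)$. Thus $|t^\sigma-t|\leqslant1$ with probability tending to one. The same is true of the equality $|E^\sigma(t,r_t)|=M_t$. On these events, Lemma~\ref{lem:HB} gives
\begin{align*}
\ln|E^\sigma(t,r)|-C\leqslant Y(r)\leqslant\ln M_t+C\quad\mbox{for }r\in\Sigma,
\end{align*}
with $C$ independent of $\nu_0$. In particular $Y(r_t)\geqslant Y(\hat r)-2C$, so $\ml G_{\nu_0}$ implies $|r_t-\hat r|\leqslant2C_1h_{\nu_0}$.

If $t|r-\hat r|\geqslant2C_1L_{\nu_0}$, take the largest $\nu\leqslant\nu_*$ with $t|r-\hat r|\geqslant2C_1L_\nu$. Then $t|r-\hat r|\leqslant CL_\nu^{1000}$, and $\ml G_\nu$ gives
\begin{align*}
Y(r)\leqslant Y(\hat r)-c\bigl(t|r-\hat r|\bigr)^{1/8000}.
\end{align*}
This proves \eqref{eq:peak} with a suitable $A$. Finally, Lemma~\ref{lem:imag} with $\nu=\nu_0$ and $r=r_t$, combined with \eqref{eq:logE}, gives $\ln|F_t(\ii s)|\geqslant(\alpha'(r_t)-7\delta)s-C$ for $s=L_{\nu_0}^{3/2}$. For large $\nu_0$ this is \eqref{eq:typelower}.\qed

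\section{The sharp estimate and the profile}

\subsection{The displacement at the peak}
A large amplitude could be carried by $u_t$ alone. We show that at a given time this is unlikely.

\begin{lemma}\label{lem:phase}
For every $\varepsilon>0$ there is $\eta>0$ such that, for large $t$, we have $\sup_r|\im E(t,r)|\geqslant\eta M_t$ with probability at least $1-\varepsilon$.
\end{lemma}

\begin{proof}
Let $T_0$ be a large constant, and put $r:=r_{t-T_0}$. By \eqref{eq:logE}, with probability tending to one, $|E(s,r)|\geqslant\ee^{-CT_0}M_t$ for $t-T_0\leqslant s\leqslant t$. Let $k_0$ be the first index with $t_{k_0}\geqslant t-T_0$. Let $k>k_0$ be the first index with $\|P_k(r)\|\geqslant1+c$, as in \eqref{eq:negative}. By the renewal theorem, the overshoot $t_{k_0}-(t-T_0)$ is tight. We may therefore fix $T_0$ so that $t_{k+1}\leqslant t$ with probability at least $1-\varepsilon/2$.

The variables $\tau_k,\tau_{k+1}$ have density $f$ and are independent of each other and of all remaining variables. Fix those variables and the sum $\tau_k+\tau_{k+1}$. If $t_{k+1}\leqslant t$, then
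\begin{align*}
\im E(t,r)=w\cdot R(-r\tau_k)P_k(r)R(r\tau_k)e=d_0+d_1\cos(2r\tau_k+\vartheta),
\end{align*}
with fixed real vectors satisfying $|w||e|\geqslant\ee^{-CT_0}M_t$. The singular value decomposition gives $d_1=\frac12(\|P_k\|-\|P_k\|^{-1})|w||e|$. The set of $\tau_k\in[0,T_0]$ on which this function has modulus at most $\eta'd_1$ has measure $O_{T_0}(\sqrt{\eta'})$. Since $f$ is bounded and $\tau_k+\tau_{k+1}\leqslant T_0$, the lemma follows by taking $\eta'$ small.
\end{proof}

\subsection{The limits of the envelope}\label{sec:limits}
We prove here the assertions of Theorem~\ref{thm:profile} about $(r_*,\Psi)$.

By Lemma~\ref{lem:HB}, $|F_t(\zeta)|\leqslant\ee^{C|\im\zeta|}$, so the $F_t$ lie in a compact set of entire functions. Let $A_t$ be the best constant in \eqref{eq:peak}. By the theorems of Prokhorov and Skorokhod, after passing to a subsequence we may assume that $(r_t,A_t,F_t)\to(r_*,A,F)$ almost surely. Then $r_*\in\Sigma_*$, $|F(0)|=1$, and $|F(\zeta)|\leqslant A\exp(-|\zeta|^{c_0})$ on $\mb R$. Put $G:=\frac{\ii}{2}(F-F^\#)$. By dominated convergence, $\Psi_t$ tends to $\Psi(s):=\int G(\zeta)\ee^{\ii s\zeta}\dd\zeta$ in every $H^k$. Lemma~\ref{lem:phase} and \eqref{eq:peak} show that $G\not\equiv0$ almost surely.

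We next use the conjugacy of $\gamma$ and $\alpha$, as in \cite{JM}. By Lemma~\ref{lem:HB}, \eqref{eq:limits} and Fubini's theorem, $t^{-1}(\log E+\ii z\Lambda)$ converges almost surely, locally uniformly in the upper half-plane. Its limit is the Poisson integral of the bounded function $\gamma(r)-\ii(\alpha(r)-\bar ar)$. Thus
\begin{align*}
t^{-1}\ln|E(t,r+\ii y)|\to\Gamma(r,y):=\bar ay+(p_y*\gamma)(r),\qquad\partial_y\Gamma=p_y*\mathrm d\alpha.
\end{align*}
Since $\alpha\in\ml C^1(0,+\infty)$, we get
\begin{align}\label{eq:normal}
\alpha'(r_*)=\lim_{y\downarrow0}\frac{\Gamma(r_*,y)-\gamma_*}{y}=\bar a-\lim_{y\downarrow0}\frac1\pi\int_{\mb R}\frac{\gamma_*-\gamma(r)}{(r-r_*)^2+y^2}\dd r.
\end{align}
Monotone convergence proves \eqref{eq:speed}.

By \eqref{eq:poisson} and $|F_t|\leqslant1$ on $\mb R$, the quotient
\begin{align*}
\frac{\ln|F_t(\ii s)|}{s}=\frac{\Lambda(t)}{t}+\frac1\pi\int_{\mb R}\frac{\ln|F_t(\zeta)|}{\zeta^2+s^2}\dd\zeta
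\end{align*}
is nondecreasing in $s>0$. Compare a fixed $s$ with $ty$, let $t\to+\infty$, and then let $y\downarrow0$. By \eqref{eq:normal}, $s^{-1}\ln|F(\ii s)|\leqslant\alpha'(r_*)$. Monotonicity and \eqref{eq:typelower} give the opposite bound in the limit. Hence, almost surely,
\begin{align}\label{eq:type}
\lim_{s\to+\infty}s^{-1}\ln|F(\ii s)|=\alpha'(r_*).
\end{align}

In the open upper half-plane, $F$ has no zeros by Hurwitz's theorem, and $|F^\#/F|\leqslant1$. The function $1-F^\#/F$ is not identically zero, so its real part is positive. Harnack's inequality bounds it below by a multiple of $1/s$ at $\ii s$, for $s\geqslant1$. Thus \eqref{eq:type} also holds for $G=\frac{\ii}{2}F(1-F^\#/F)$. Moreover, $|G(-\ii s)|=|G(\ii s)|$. By the Paley--Wiener theorem, the smallest interval that contains the support of $\Psi$ is $[-\alpha'(r_*),\alpha'(r_*)]$.

\subsection{Proof of Theorem~\ref{thm:sharp}}
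We work on the event \eqref{eq:peak} with a fixed $A$. We have
\begin{align}\label{eq:KG}
K(t,r)=\frac{M_t}{r\sqrt{a(t)}}\,G_t\bigl(t(r-r_t)\bigr).
\end{align}
For $r\notin\Sigma$, \eqref{eq:uniform} gives $|K(t,r)|\leqslant Ct\sup_{s\leqslant t}|E(s,r)|\leqslant\ee^{\gamma_*t/2+o(t)}$. Together with \eqref{eq:peak}, this shows that the frequencies with $|r-r_t|\geqslant t^{-1/2}$ contribute $o(t^{-1/2}M_t)\|u_1\|_{L^2}$ to the norm of $u$. On the remaining frequencies $|G_t(\zeta)|\leqslant A\exp(-|\zeta|^{c_0})$. Plancherel's theorem and the uniform continuity of $\widehat u_1$ give
\begin{align}\label{eq:norm}
\|u(t,\cdot)\|_{L^2}^2=\frac{M_t^2}{t\,a(t)}\left[\frac{r_t^{n-3}}{2\pi}\|\widehat u_1(r_t\,\cdot)\|_{L^2(\mb S^{n-1})}^2\|\Psi_t\|_{L^2(\mb R)}^2+o(1)\right].
\end{align}
By Section~\ref{sec:limits}, both $\|\Psi_t\|_{L^2}$ and its reciprocal are bounded in probability. Since $\dist(r_t,\Sigma_*)\to0$, the theorem follows.\qed

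\subsection{Proof of Theorem~\ref{thm:profile} and Corollary~\ref{cor:ballistic}}
Only \eqref{eq:profile} remains to be proved for the theorem. On the same event, both $u$ and $U$ have $L^2$ norm $O(t^{-1/2}M_t\|u_1\|_{L^2\cap L^1})$. By density we may take $u_1\in\ml C_c^\infty$. For $|e|=1$, the method of stationary phase gives, uniformly for $r\in\Sigma'$,
\begin{align*}
\int_{\mb S^{n-1}}\ee^{\ii\rho e\cdot\omega}\widehat u_1(r\omega)\dd\omega=2\Bigl(\frac{2\pi}{\rho}\Bigr)^{\frac{n-1}{2}}\Bigl(\re\bigl[\ee^{\ii\rho-\ii\pi\frac{n-1}{4}}\widehat u_1(re)\bigr]+O(\rho^{-1})\Bigr).
\end{align*}
Insert this and \eqref{eq:KG} into the Fourier inversion formula, restricted to $|r-r_t|\leqslant t^{-1/2}$. On each region $\eta t\leqslant|x|\leqslant t/\eta$, the result is $U+o(t^{-(n+1)/2}M_t)$ uniformly. Hence \eqref{eq:profile} holds on that region.

The functions $G_t$ are equicontinuous and, on $|\zeta|\leqslant\sqrt t$, dominated by $A\exp(-|\zeta|^{c_0})$. Hence the $\Psi_t$ lie in a compact subset of $H^1$. The normalized mass of $U$ outside the region is therefore small when $\eta$ is small. In $|U|^2$, the terms that contain $\ee^{\pm2\ii r_t|x|}$ have negligible integral by the Riemann--Lebesgue lemma. Since $|\Psi_t|$ is even, $\|U\|_{L^2}^2$ is also given by the right-hand side of \eqref{eq:norm}. It follows that the normalized mass of $u$ outside the region is small as well. Letting $\eta\to0$ proves \eqref{eq:profile}.

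For the corollary, take an almost surely convergent subsequence as in Section~\ref{sec:limits}. The same computation shows that $\pi_t$ converges weakly, in probability, to the probability measure proportional to $|\Psi(s)|^2\dd s$ on $(0,+\infty)$. This measure has no atoms, so the distribution functions converge uniformly. The right end of its support is $\alpha'(r_*)=\lim v_t$. If the corollary failed for some $\varepsilon$, it would fail with $\eta=1/k$ along a sequence of times tending to infinity. This contradicts the convergence just proved.\qed

\section{Examples}

\subsection{Periodic speeds with timing errors}
Fix one smooth pulse $b\not\equiv1$ that equals one near the ends of $[0,1]$. If all waiting times are equal, the speed is periodic. Then $\gamma$ is positive only in the instability intervals of Hill's equation. There $\alpha$ is constant, so the most amplified frequencies have zero group velocity.

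Now give the waiting times a gamma distribution with the same mean and with shape parameter at least one. Assumption~\ref{A2} holds, and the variance can be made arbitrarily small. The speed is smooth with bounded derivatives of every order, and may be arbitrarily close to one. By Corollary~\ref{cor:ballistic}, timing errors of this kind, however small their variance, eventually produce a front that moves at a positive speed.

\subsection{Rare pulses}
Let the waiting times be exponential with mean $\mu-1$, and let $\mu\to+\infty$ while the law of the pulses stays fixed. The density of $r\tau_k$ modulo $\pi$ is then $1/\pi+O(1/\mu)$, locally uniformly for $r>0$. The mean of $\ln|Pe(\theta)|$ over $\theta$ equals $\ln\frac12(\|P\|+\|P\|^{-1})$. Together with $0\leqslant\mu\gamma\leqslant\mb E\ln\|P_1\|$, this gives
\begin{align*}
\mu\gamma(r)\to\gamma_0(r):=\mb E\ln\frac{\|P_1(r)\|+\|P_1(r)\|^{-1}}{2}\quad\mbox{uniformly on }\mb R.
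\end{align*}
Thus $\mu\gamma_*\to\max\gamma_0$, and the selected wave numbers approach the maximizers of $\gamma_0$, which is computed from the law of a single pulse. The sum in \eqref{eq:rho} is a Riemann sum for a function of total variation $O(1)$, and it equals $\mu/\pi+O(1)$. Hence the front moves at the speed $\alpha'(r_*)=1+O(1/\mu)$.

\end{document}
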